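\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\ddF}{\tilde d_{\mathrm F}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\EDR}{\operatorname{EDR}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\Build}{\mathsf{Build}}
\newcommand{\Query}{\mathsf{Query}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
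\setlist{itemsep=2pt,topsep=4pt}

\title{Constant Approximation of Fr\'echet Edit Distance\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We approximate the discrete Fr\'echet edit distance to within constant
factors in near-linear time. Suppose that two curves with at most $n$
vertices, in any metric space, can be brought within discrete Fr\'echet
distance $r$ by inserting and deleting $K$ vertices. For every fixed
$\eps>0$, our randomized algorithm takes $O(n^{1+\eps})$ time, whatever
the value of $K$, and finds $O(K)$ edits that bring the curves within
distance $O(r)$. Both constants depend only on $\eps$. To our knowledge,
no strongly subquadratic algorithm with this guarantee was known. The
problem contains both the discrete Fr\'echet distance and the edit
distance of strings.

We build on the recent algorithm of Huang, Wang, and Zhang for the
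Fr\'echet distance, which replaces one curve by a surrogate made of
indexed pieces of the other. Its greedy search for these pieces breaks
down when there are outliers. We replace that search by a sampling
procedure, which finds nearly enough cheap entries of a matrix whenever a
cheap monotone sequence of entries exists. We also extend the boundary
summaries so that they count edits.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Fr\'echet distance is the largest error in the best alignment of two
curves, so a single faulty sample can determine its value. Several
variants have been designed to tolerate such samples. They allow partial
matchings~\cite{BBW09}, shortcuts~\cite{DH13}, outliers~\cite{BP22}, or
edits to the curves~\cite{FNPR24}. This paper concerns edits.

A \emph{curve} is a nonempty sequence of points, its \emph{vertices}, in
a metric space $(M,d)$. A \emph{matching} of $P=(p_1,\ldots,p_n)$ and
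$Q=(q_1,\ldots,q_m)$ is a sequence of index pairs from $(1,1)$ to $(n,m)$
with steps in $\{(1,0),(0,1),(1,1)\}$. The \emph{discrete Fr\'echet
distance} is
\[
 \ddF(P,Q)=\min_\pi\ \max_{(i,j)\in\pi}d(p_i,q_j),
\]
where $\pi$ ranges over matchings. An \emph{edit} deletes a vertex from
either curve or inserts a point of $M$ into either curve. For $r\ge0$,
the \emph{Fr\'echet edit distance} $\ed_r(P,Q)$ is the least number of
edits that produce curves $P',Q'$ with $\ddF(P',Q')\le r$.

Fox, Nayyeri, Perry, and Raichel~\cite{FNPR24} introduced the Fr\'echet
edit distance and gave polynomial-time algorithms for it. Their basic
problem edits one designated curve, whereas we use the symmetric form
above. Their algorithms, like the classical one for $\ddF$~\cite{EM94},
take at least quadratic time. The standard dynamic programs for EDR and
LCSS~\cite{COO05,VKG02} are also quadratic. These two widely used
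trajectory measures count edits and regard points within distance $r$ as
equal.

Two special cases can be approximated much faster. The first is to test
whether $\ed_r(P,Q)=0$, that is, whether $\ddF(P,Q)\le r$. Cheng, Huang,
and Zhang~\cite{CHZ25} obtained a constant factor in strongly
subquadratic time. Van der Horst and Ophelders~\cite{HO26} reached the
factor $3+\eta$ for every fixed $\eta>0$, and Huang, Wang, and
Zhang~\cite{HWZ26} reached time $O(n^{1+\eps})$; see also
Katz~\cite{Katz26}.

The second special case is the edit distance of strings
(Appendix~\ref{sec:edr}). Chakraborty, Das, Goldenberg, Kouck\'y, and
Saks~\cite{CDGKS18} obtained a constant factor in strongly subquadratic
time, and Andoni and Shekel Nosatzki~\cite{AN20} in time $O(n^{1+\eps})$.
Approximation schemes have since appeared~\cite{MR26,OpenAI26}, as have
subquadratic constant-factor algorithms for metric edit
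costs~\cite{MTW26,DKK26,Gor26}. Table~\ref{tab:results} collects these
bounds.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c}
Setting & Solution & Running time & Reference\\ \hline
$\ddF$ & Exact & $O(n^2)$ & \cite{EM94}\\
$\ddF$ & $(3+\eta)$-approx. & $\tO(n^{5/3})$ & \cite{HO26}\\
$\ddF$ & $O_\eps(1)$-approx. & $O(n^{1+\eps})$ & \cite{HWZ26}\\ \hline
Strings, unit costs & $O_\eps(1)$-approx. & $O(n^{1+\eps})$ & \cite{AN20}\\
Strings, unit costs & $(1+\eta)$-approx. & $n^{1+o(1)}$ & \cite{OpenAI26}\\
Strings, metric costs & $(3+\eta)$-approx. & $\tO(n^{1.6})$ & \cite{DKK26}\\ \hline
EDR & Exact & $O(n^2)$ & \cite{COO05}\\
Fr\'echet edit distance & Exact & quadratic or more & \cite{FNPR24}\\ \hline
Fr\'echet edit distance, EDR & $O_\eps(1)$ in edits and radius
 & $O(n^{1+\eps})$ & Thm.~\ref{thm:main}, Cor.~\ref{cor:edr}
\end{tabular}
\caption{Results for two inputs of size $n$.}
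\label{tab:results}
\end{table}

Neither line of work covers the general problem. The Fr\'echet algorithms
rely on every part of one curve having a close match in the other, and
outliers destroy this property. The string algorithms rely on paying for
each step that advances only one string, and in a Fr\'echet matching such
steps are free. This leaves the following question.
\begin{quote}
\emph{Can curves be matched in near-linear time, up to constant factors,
when an arbitrary number of their vertices must be repaired?}
\end{quote}

\paragraph{Our results.}
They can, in every metric space. We assume that a distance can be
evaluated in constant time, and we write $P[a,b]=(p_a,\ldots,p_b)$.

\begin{theorem}[Main result]
\label{thm:main}
For every $\eps>0$ there are a constant $f$ and a randomized algorithm
with the following guarantee. Given curves $P,Q$ with at most $n$
vertices each and a radius $r\ge0$, it computes in $O(n^{1+\eps})$ time a
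number $\widehat K$ with
\[
 \ed_{fr}(P,Q)\ \le\ \widehat K\ \le\ f\cdot\ed_r(P,Q).
\]
The first inequality always holds, and the second holds with probability
at least $1-1/n$.

The same run builds a data structure that returns such an estimate for
$P[a,b]$ and $Q$, for any $a\le b$, in $O(\log n)$ time. With probability
at least $1-1/n$, all these estimates are valid simultaneously.
\end{theorem}

For $0<\eps\le1$ we obtain $f\le\exp(\exp(O(\eps^{-1}\log(2/\eps))))$,
the same form of bound as in~\cite{HWZ26}. The edits can be reported
(Corollary~\ref{cor:report}). The theorem also gives a constant
approximation, in both parameters, of EDR, and a constant approximation
of the edit distance from a pattern to every substring of a text
(Corollary~\ref{cor:edr}).

Two features of the theorem are unavoidable. First, a multiplicative
estimate must recognize the value zero. A radius factor below $3$ in
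strongly subquadratic time would therefore contradict the randomized
Orthogonal Vectors Hypothesis~\cite{BOS19}. Second, a deterministic
algorithm for general metrics needs $\Omega(n^2/f^2)$ distance
evaluations (Appendix~\ref{sec:lower}). In particular, the deterministic
method of~\cite{HWZ26} cannot be carried over as it stands.

\section{Preliminaries}
\label{sec:prelim}

We write $|X|$ for the number of vertices of $X$ and $XY$ for
concatenation. We assume $n\ge2$. Constants may depend on $\eps$, and
$\tO$ hides a power of $\log n$ that may also depend on $\eps$.

\paragraph{Defects.}
Let $\pi$ be a matching of $X$ and $Y$. A pair $(i,j)\in\pi$ is
\emph{$r$-close} if $d(x_i,y_j)\le r$. A contiguous part of $\pi$ is
\emph{$r$-still} if the vertices of $X$ that occur in it have diameter at
most $2r$, and so do the vertices of $Y$ that occur in it.

\begin{definition}[Defect number]
$\Delta_r(X,Y)$ is the least number of $r$-still parts of a matching of
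$X$ and $Y$ that together contain all its pairs that are not $r$-close.
We call these parts \emph{defects}.
\end{definition}

Shrinking a still part keeps it still, so defects may be taken disjoint.
The function $\Delta_r$ is symmetric and nonincreasing in $r$. It is zero
exactly when $\ddF(X,Y)\le r$. A single pair is always still, so
$\Delta_r(X,Y)<|X|+|Y|$. Lemma~\ref{lem:edits} shows that $\Delta_r$
agrees with $\ed_r$ up to constants.

\paragraph{Row cost.}
We also need an asymmetric cost. Call $X$ the \emph{text} and $Y$ the
\emph{pattern}. The pairs of $\pi$ that contain a fixed pattern vertex
form a \emph{row}, whose \emph{width} is its number of pairs. A row is
\emph{$r$-clean} if its width is at most two and all its pairs are
$r$-close.

\begin{definition}[Row cost]
$\Gamma_r(X,Y)$ is the minimum, over matchings, of the total width of the
rows that are not $r$-clean.
\end{definition}

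The definition gives
\begin{equation}
 \Delta_r(X,Y)\le\Gamma_r(X,Y)<|X|+|Y|,\qquad
 |X|\le2|Y|+\Gamma_r(X,Y).
 \label{eq:width}
\end{equation}
Pairs $(a_1,b_1),\ldots,(a_N,b_N)$ of text positions form a \emph{chain
from $a_1$ to $b_N$} if $a_i\le b_i$ and $a_{i+1}\in\{b_i,b_i+1\}$ for
all $i$. Suppose that $Y=Y_1\cdots Y_N$. Cutting an optimal matching of
$W[a,b]$ and $Y$ between rows gives a chain from $a$ to $b$ with
\begin{equation}
 \sum_i\Gamma_r(W[a_i,b_i],Y_i)\le\Gamma_r(W[a,b],Y).
 \label{eq:split}
\end{equation}

\paragraph{Windows.}
For an integer $h\ge1$, the \emph{$h$-windows} of $W$ are
\[
 W_w=W\bigl[3h(w-1)+1,\ \min\{3h(w+1),|W|\}\bigr],
 \qquad 1\le w\le\lceil|W|/3h\rceil.
\]
Each has at most $6h$ vertices. A subcurve that starts at $a$ and has at
most $3h$ vertices lies in window $\lceil a/3h\rceil$.

\paragraph{Maps.}
An \emph{interval relation} on $W$ is given by a set $H$ of positions
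and, for each position $b$, a possibly empty interval
$[\lo(b),\hi(b)]\subseteq[1,b]$. It contains $(a,b)$ if $a\in H$ and
$\lo(b)\le a\le\hi(b)$. It takes $O(|W|)$ space and supports membership
tests in constant time. One of its pairs, if it has any, can be found in
$O(|W|)$ time.

The set of \emph{budgets} is $\cK=\{0,1,2,4,\ldots,\kappa_{\max}\}$. Here
$\kappa_{\max}=O(n)$ is at least the combined size of any text and
pattern for which we build a map. If $c$ is the row cost of such a pair,
the least budget $\kappa\ge c$ satisfies $\kappa\le2c$.

\begin{definition}[Map]
An \emph{$(r,A)$-map} for a text $W$ and a pattern $Y$ is a family
$(\cM_\kappa)_{\kappa\in\cK}$ of interval relations on $W$ that is
\emph{sound}:
\[
 (a,b)\in\cM_\kappa\quad\Longrightarrow\quad
 \Delta_{Ar}(W[a,b],Y)\le A\kappa.
\]
The map is \emph{complete} if $\Gamma_r(W[a,b],Y)\le\kappa$ implies
$(a,b)\in\cM_\kappa$ for all $a\le b$ and all $\kappa\in\cK$.
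\end{definition}

Our maps are always sound. Randomness affects only their completeness.

\section{Algorithm overview}
\label{sec:overview}

The routine $\Build$ indexes a text $W$. The routine $\Query$ takes a
pattern $Y$ of comparable size and returns a map for $W$ and $Y$.

\subsection{Surrogates and the index}

The framework is that of Huang, Wang, and Zhang~\cite{HWZ26}. Cut $Y$
into $k$ chunks, and find for each chunk a similar subcurve of $W$,
called its \emph{donor}. The concatenation $S$ of the donors is a
\emph{surrogate} for $Y$. By the triangle inequality, it suffices to
compare $W$ with $S$.

Since $S$ consists of pieces of $W$, most of this comparison can be
prepared in advance. The index cuts $W$ into $O(B)$ blocks, where
$B\gg k$, and stores maps of every block against $W$. These maps are
computed by $\Query$ on smaller instances. At query time, only the $O(k)$
partial blocks at the ends of the donors need new maps. We then compose
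the maps along $S$. A crossing argument, also used
in~\cite{BKN21,HWZ26}, compresses the result to linear size for each
budget.

Counting edits requires two costs. The defect number satisfies a triangle
inequality, but one defect may extend over many chunks, so it does not
split. The row cost splits and, by~\eqref{eq:width}, keeps matches inside
windows, but it has no triangle inequality. We therefore state soundness
for $\Delta$ and completeness for $\Gamma$. Simplifying both curves
converts a bound on $\Delta$ into a bound on $\Gamma$
(Section~\ref{sec:defects}).

\subsection{Finding donors}

In~\cite{HWZ26}, a cursor advances along $W$ to the leftmost match of
each chunk, and it never overtakes a true matching. This fails for us. A
chunk with an outlier may have its first clean match far beyond the true
matching, or none at all. We also do not know how the edits are
distributed among the chunks.

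Consider instead the matrix whose entry $(j,w)$ is the cost of the best
donor for chunk $j$ in window $w$. A true matching selects entries in
nondecreasing columns. The donors, however, need not be in order, because
the comparison of $W$ with $S$ checks the order afterwards. So we only
need one entry per row, with total cost at most a constant times that of
the best monotone selection. We find such entries with about
$k^{1+1/g}$ probes, for any constant $g$ (Section~\ref{sec:donors}).

The search uses hierarchical sampling, in the spirit of the tree distance
of Andoni, Krauthgamer, and Onak~\cite{AKO10}. Sampling alone leaves an
additive error. We remove it by repeatedly weighting each row by the cost
of its current donor, a use of reweighting reminiscent
of~\cite{Cla95}.

\subsection{Completing the algorithm}

Take $B=k^g$. A query of size $h$ makes about $k^{1+1/g}$ queries of size
$h/k$ and $O(kB)$ queries of size $h/B$. Both terms are consistent with a
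running time proportional to $h^{1+1/g}$. With $k\approx n^{1/g^2}$ there
are $g^2$ levels, so the approximation factor is constant. All other work
adds a factor $B^{O(1)}=n^{O(1/g)}$.

\section{Defects and simplification}
\label{sec:defects}

\subsection{Operations on matchings}

\begin{lemma}[Concatenation, composition, and crossing]
\label{lem:rules}
The following hold for all $r,s\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(a_i,b_i)_{i\le N}$ is a chain from $a$ to $b$, then
$\Delta_r(W[a,b],Y_1\cdots Y_N)\le\sum_i\Delta_r(W[a_i,b_i],Y_i)$.
\item $\Delta_{r+s}(X,Z)\le2\bigl(\Delta_r(X,Y)+\Delta_s(Y,Z)\bigr)$.
\item If $a\le a'\le b'\le b$, then $\Delta_r(W[a,b'],Y)$ and
$\Delta_r(W[a',b],Y)$ are both at most
$\Delta_r(W[a,b],Y)+\Delta_r(W[a',b'],Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), concatenate the matchings and keep their defects.

For (b), take optimal matchings $\pi$ of $X,Y$ and $\pi'$ of $Y,Z$, with
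$u$ defects in total. Form a sequence of index triples as follows. For
each vertex of $Y$ in turn, advance through its partners in $X$, then
through its partners in $Z$, and then take the steps of $\pi$ and $\pi'$
to the next vertex of $Y$ simultaneously. After repetitions are removed,
the three projections of this sequence are $\pi$, $\pi'$, and a matching
of $X$ and $Z$.

Each defect corresponds to an interval of triples. Outside these
intervals, the vertices of $X$ and $Z$ are within distance $r+s$. The
ends of the intervals cut their union into at most $2u$ pieces, each
lying inside or outside every interval. On a piece inside defects of both
matchings, $X$ has diameter at most $2r$ and $Z$ at most $2s$. On a piece
inside a defect of $\pi$ only, $X$ and $Y$ have diameter at most $2r$,
and $Z$ stays within $s$ of $Y$. There $Z$ has diameter at most $2r+2s$.
The remaining case is symmetric. Thus every piece is $(r+s)$-still.

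For (c), let row $j$ of the two optimal matchings occupy the positions
$[\alpha_j,\beta_j]$ and $[\alpha'_j,\beta'_j]$ of $W$, respectively.
Since $b\ge b'$, there is a first $j$ with $\beta_j\ge\alpha'_j$. If
$j=1$, then $\alpha_1=a\le a'=\alpha'_1$. Otherwise
$\alpha_j\le\beta_{j-1}+1\le\alpha'_{j-1}\le\alpha'_j$. In both cases the
two matchings contain $(\alpha'_j,j)$. Exchange their tails at this pair,
and shorten any defect that is cut.
\end{proof}

\begin{lemma}[Edits and defects]
\label{lem:edits}
$\Delta_r(P,Q)\le4\ed_r(P,Q)$ and $\ed_{2r}(P,Q)\le4\Delta_r(P,Q)$.
\end{lemma}
\begin{proof}
Suppose that $e_1$ edits turn $P$ into $P'$. Match each surviving vertex
of $P$ to itself in $P'$. A gap with $u$ deleted and $v$ inserted
vertices can be filled with $\max\{u,v\}$ further pairs. Hence
$\Delta_0(P,P')\le e_1$. Likewise $\Delta_0(Q,Q')\le e_2$ if $e_2$ edits
turn $Q$ into $Q'$. If $\ddF(P',Q')\le r$, two applications of
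Lemma~\ref{lem:rules}(b) give $\Delta_r(P,Q)\le2(2e_1+e_2)$.

Conversely, take a matching with $\kappa$ disjoint defects, and cut it
before and after each defect. At each of the at most $2\kappa$ cuts, if
only one curve advances, duplicate the current vertex of the other. The
curves now split into corresponding parts $P_i,Q_i$. Either
$\ddF(P_i,Q_i)\le r$, or the two parts form a defect. In the latter case,
choose vertices $x$ of $P_i$ and $y$ of $Q_i$, and replace the parts by
$P_i\,y$ and $x\,Q_i$. Matching $P_i$ to $x$ and $y$ to $Q_i$ gives
distance at most $2r$. We have made at most $4\kappa$ insertions.
\end{proof}

\subsection{From defects to row cost}

We use the standard greedy simplification of a curve (see,
e.g.,~\cite{DHW12}). Given $\sigma\ge0$, repeatedly remove from $W$ the
longest prefix whose vertices all lie within $\sigma$ of its first
vertex. These prefixes are the \emph{groups}, and their first vertices
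are the \emph{leaders}. The \emph{$\sigma$-skeleton} $W^\sigma$ is the
sequence of leaders, and it is computed in linear time. Consecutive
leaders are more than $\sigma$ apart, and a subcurve that meets three
groups contains two consecutive leaders. Hence
\begin{equation}
 \text{a subcurve of $W$ of diameter at most $\sigma$ meets at most two groups.}
 \label{eq:two}
\end{equation}

Surrogates need a slightly more flexible notion.

\begin{definition}[Outline]
Partition $Y$ into consecutive groups, and give each group a
\emph{representative} within distance $2\rho$ of all its vertices. The
sequence $\widetilde Y$ of representatives is a \emph{$\rho$-outline} of
$Y$ if every subcurve of $Y$ of diameter at most $2\rho$ meets at most
five groups.
\end{definition}

By~\eqref{eq:two}, the skeleton $Y^{2\rho}$ is a $\rho$-outline of $Y$.

\begin{lemma}[Simplification]
\label{lem:simplify}
Let $\widetilde Y$ be a $\rho$-outline of $Y$, let $V=W^{6\rho}$, and let
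$\varphi(a)$ be the index of the group of $W$ that contains position $a$.
For all $a\le b$ and $s\ge0$,
\begin{align}
 \Gamma_{9\rho}(V[\varphi(a),\varphi(b)],\widetilde Y)
  &\le30\,\Delta_\rho(W[a,b],Y),\label{eq:down}\\
 \Delta_{s+8\rho}(W[a,b],Y)
  &\le4\,\Delta_s(V[\varphi(a),\varphi(b)],\widetilde Y).\label{eq:up}
\end{align}
\end{lemma}
\begin{proof}
Take an optimal matching $\pi$ of $W[a,b]$ and $Y$ with disjoint defects.
Replace each index by the index of its group and remove repetitions. The
result is a matching of $V[\varphi(a),\varphi(b)]$ and $\widetilde Y$.

Fix a group of $Y$, with representative $y$. The pairs of $\pi$ that
involve this group form a contiguous part. Suppose that it meets $e$
defects. It then splits into $e$ still pieces and at most $e+1$ pieces of
$\rho$-close pairs. The text vertices in a still piece have diameter at
most $2\rho$. Those in a close piece lie within $3\rho$ of $y$, and so
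have diameter at most $6\rho$. By~\eqref{eq:two}, each piece meets at
most two groups of $W$.

If $e=0$, the row of $y$ has width at most two, and its leaders lie
within $6\rho+3\rho$ of $y$. This row is $9\rho$-clean. If $e\ge1$, the
row has width at most $2(2e+1)\le6e$. Each defect meets at most five
groups of $Y$, which proves~\eqref{eq:down}.

For~\eqref{eq:up}, note that
$\ddF(W[a,b],V[\varphi(a),\varphi(b)])\le6\rho$ and
$\ddF(Y,\widetilde Y)\le2\rho$, and apply Lemma~\ref{lem:rules}(b) twice.
\end{proof}

The next lemma outlines a surrogate using a skeleton of $W$, which can be
computed before the surrogate is known.

\begin{lemma}[Outlining a surrogate]
\label{lem:outline}
Let $S$ be a concatenation of at most $k$ subcurves of $W$. Given
$W^{2\rho}$ and its groups, one can compute in $O(|S|)$ time a
$\rho$-outline of $S$ that is a concatenation of at most $k$ pieces, each
a single point or a subcurve of $W^{2\rho}$.
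\end{lemma}
\begin{proof}
Process the subcurves in order. Let $U$ be the first unprocessed one, and
let $x$ be its first vertex. If some vertex of $U$ is farther than
$2\rho$ from $x$, make $U$ a \emph{long piece}. Its groups are its
nonempty intersections with the groups of $W$, represented by their
leaders. These leaders form a subcurve of $W^{2\rho}$. Otherwise, take
the longest run of subcurves that starts with $U$ and stays within
$2\rho$ of $x$. Make this run a \emph{short piece}, consisting of one
group represented by $x$. Each subcurve is scanned a constant number of
times.

Let $C$ be a subcurve of $S$ of diameter at most $2\rho$. It cannot
contain a long piece. By maximality of the runs, it cannot contain a
short piece together with the following piece. Thus $C$ contains at most
one whole piece, which is a single group, and meets at most two other
pieces. By~\eqref{eq:two}, it meets at most two groups in each of those.
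\end{proof}

\section{Boundary maps}
\label{sec:maps}

Crossing allows any set of good pairs to be stored as an interval
relation, at the price of doubling the number of defects.

\begin{lemma}[Compression]
\label{lem:compress}
Let $\cR$ be a set of pairs $(a,b)$ with $\Delta_s(W[a,b],Y)\le c$. Let
$H$ be the set of their first coordinates. Let $\lo(b)$ and $\hi(b)$ be
the least and greatest $a$ with $(a,b)\in\cR$, the interval being empty
if there is none. The resulting interval relation contains $\cR$, and
each of its pairs satisfies $\Delta_s(W[a,b],Y)\le2c$.
\end{lemma}
\begin{proof}
Containment is immediate. Let $a\in H$ and $\lo(b)\le a\le\hi(b)$, and
choose $(a,b')\in\cR$. If $b'\le b$, then $\lo(b)\le a\le b'\le b$, and
we apply Lemma~\ref{lem:rules}(c) to $(\lo(b),b)$ and $(a,b')$. If
$b'>b$, then $a\le\hi(b)\le b\le b'$, and we apply it to $(a,b')$ and
$(\hi(b),b)$.
\end{proof}

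We next combine the maps of consecutive parts of a pattern. The number of
parts affects the running time but not the approximation factor.

\begin{lemma}[Composing maps]
\label{lem:compose}
Let $V$ be a text, let $F=F_1\cdots F_N$ with $|F_i|\le h$, and suppose
$|V|+h\le\kappa_{\max}$. Suppose we have an $(s,A)$-map for every
$h$-window of $V$ and every $F_i$, where $A\ge4$. Given an integer
$c\ge0$, one can compute in $\tO(N^2|V|)$ time an interval relation on
$V$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each of its pairs satisfies $\Delta_{As}(V[a,b],F)\le6Ac$.
\item If the given maps are complete, it contains every pair with
$\Gamma_s(V[a,b],F)\le c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $(a,b)$ a \emph{link for $F_i$ of price $\kappa\in\cK$} in either of
two cases: it belongs to $\cM_\kappa$ in one of the maps for $F_i$, or
$\kappa\ge h$ and $0\le b-a<3\kappa$. Every such link satisfies
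$\Delta_{As}(V[a,b],F_i)\le A\kappa$. In the first case this is
soundness, and in the second the two curves have at most $4\kappa$
vertices together.

Suppose the maps are complete and $\Gamma_s(V[a,b],F_i)=c_i$. Let
$\kappa\le2c_i$ be the least budget that is at least $c_i$.
By~\eqref{eq:width}, $V[a,b]$ has at most $2h+\kappa$ vertices. If
$\kappa\ge h$, the pair is a link of the second kind. Otherwise $V[a,b]$
lies in a window, and the pair is a link of the first kind. In both cases
it is a link of price $\kappa$.

For $c\ge1$, give a link of price $\kappa$ the \emph{weight}
$\lceil N\kappa/c\rceil$. For $c=0$, keep only the links of price zero,
with weight zero. Let $\cR$ consist of the pairs $(a,b)$ joined by a
chain of links for $F_1,\ldots,F_N$ of total weight at most $3N$. Such a
chain has total price at most $3c$. By Lemma~\ref{lem:rules}(a), the
pairs of $\cR$ satisfy $\Delta_{As}\le3Ac$.

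Conversely, suppose the maps are complete and $\Gamma_s(V[a,b],F)\le c$.
Then~\eqref{eq:split} gives a chain from $a$ to $b$ of total price at
most $2c$, and hence of weight at most $2N+N$. So $(a,b)\in\cR$.
Lemma~\ref{lem:compress} now yields (i) and (ii).

It remains to compute $H$, $\lo$, and $\hi$. For $i\le N$, $z\le3N$, and
a position $b$, tabulate the least start of a chain of links for
$F_1,\ldots,F_i$ that ends at $b$ and has weight at most $z$. The links
for $F_i$ of one price form a union of interval relations of total size
$O(|V|)$. To extend chains by these links, assign to each position $a$
the smaller of the previous entries at $a$ and $a-1$, with $z$ reduced by
the weight of the links. For $i=1$, assign the value $a$ itself, provided
the weight is at most $z$. Then make one range-minimum query for each end
position of each interval relation, ignoring the positions outside its
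set of starts. This takes $\tO(|V|)$ time for each $i$, $z$, and price,
and it yields $\lo$. Maxima yield $\hi$.

For $H$, run the recurrence backwards, marking the positions from which
the remaining parts can be finished with weight at most $z$. Passing
marks backwards through an interval relation amounts to taking a union of
intervals and intersecting it with the set of starts. The time bound is
the same.
\end{proof}

\section{The donor search}
\label{sec:donors}

This section is about matrices whose entries are read one at a time by
\emph{probes}. A \emph{monotone selection} chooses a column $w_j$ for
each row $j$, with $w_1\le w_2\le\cdots$.

\subsection{Finding ones}

\begin{lemma}[Binary matrices]
\label{lem:ones}
Fix an integer $D\ge1$, and let $t\ge2$, $R=t^D$, and $0<\delta<1/2$.
Consider a binary matrix with $R$ rows and at most $2R$ columns. There is
a randomized algorithm that uses $O(Rt\log^D(R/\delta))$ time and probes
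and has the following guarantee. If some monotone selection has a one in
at least $R/2$ rows, then with probability at least $1-\delta$ the
algorithm finds a one in at least $R/4$ rows.
\end{lemma}
\begin{proof}
View the rows, in order, as the leaves of a complete $t$-ary tree of
height $D$. Put $z_i=16Dt^i$. An \emph{$i$-range} is an interval
$(uz_i,(u+2)z_i]$ of columns, where $u$ is an integer. Entries outside
the matrix count as zeros. The \emph{successors} of an $i$-range are the
$2t+1$ $(i-1)$-ranges that intersect it.

For a node $v$ of height $i$ and an $i$-range $I$, define $\val(v,I)$ as
follows. If $v$ is a leaf, the value is one if its row has a one in $I$,
and zero otherwise. For an internal node,
\[
 \val(v,I)=\frac1t\sum_{v'\text{ child of }v}\
 \max_{I'\text{ successor of }I}\val(v',I').
\]

\emph{The root has large value.}
Fix the promised selection. For a node $v$ of height $i$, let $I_v$ be
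the $i$-range whose first half contains the column selected in the first
row of $v$. For the root this is $(0,2z_D]$, regardless of the selection.
Call $v$ \emph{wide} if the columns selected in its first and last rows
differ by more than $z_i$. If $v$ is not wide, all its selected columns
lie in $I_v$. In that case $I_{v'}$ is a successor of $I_v$ for every
child $v'$. By induction, $\val(v,I_v)$ is at least the fraction of the
rows below $v$ that have a selected one and no wide ancestor up to and
including $v$.

By monotonicity, there are at most $2R/z_i$ wide nodes of height $i$.
They contain at most $R/(8D)$ rows. Leaves are not wide, so at most $R/8$
rows have a wide ancestor. The value of the root is therefore at least
$3/8$.

\emph{Estimating values.}
At a leaf, compute the value with $2z_0=O(1)$ probes. At an internal
node, sample $\nu$ children independently and uniformly. For each sampled
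child, estimate its value recursively for all successors and take the
maximum. Return the average of these maxima. An estimate at height $i$
costs $O((\nu t)^i)$.

Put $\gamma=1/(16D^2)$. Call a sample \emph{accurate} if the average of
the \emph{true} maxima over the sampled children is within $\gamma$ of
$\val(v,I)$. By Hoeffding's inequality, a sample is inaccurate with
probability at most $2e^{-2\nu\gamma^2}$. If all samples are accurate,
then by induction every estimate at height $i$ has error at most
$i\gamma$.

\emph{Descending.}
Assign the range $(0,2z_D]$ to the root. Once a node has a range, assign
to each of its children the successor with the largest estimated value.
Finally, scan the range of each leaf. The $R/t^i$ nodes of height $i<D$
need $O(t)$ estimates each, so the total cost is $O(Rt\nu^D)$. This also
bounds the number of samples. Hence, for a suitable
$\nu=O(\log(R/\delta))$, all samples are accurate with probability at
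least $1-\delta$.

In that event, each assigned range has value within $2D\gamma$ of the
best successor. The average value of the assigned ranges thus falls by at
most $2D\gamma$ from one height to the next. At the leaves it is at least
$3/8-2D^2\gamma=1/4$.
\end{proof}

\subsection{Finding cheap entries}

\begin{lemma}[Donor search]
\label{lem:donors}
Fix an integer $g\ge1$, and let $t\ge8$ and $k=t^{2g}$. Let $c(j,w)$ be a
matrix with $k$ rows, at most $2k$ columns, and integer entries in
$[0,h]$. Suppose that $k$, $h$, and $1/\delta$ are $n^{O(1)}$. Let $\opt$
be the least sum of a monotone selection. With $\tO(k^{1+1/g})$ time and
probes, one can choose columns $w'_1,\ldots,w'_k$, not necessarily in
order, such that $\sum_jc(j,w'_j)\le8\opt$ with probability at least
$1-\delta$.
\end{lemma}
\begin{proof}
Start with $w'_j=1$ for all $j$, and perform
$T=\lceil\log_{8/7}(kh+1)\rceil$ rounds. At the start of a round, let
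$u_j=c(j,w'_j)$ and $U=\sum_ju_j$, and stop if $U=0$.

Define a binary matrix with $R=tk$ rows. In order of $j$, it has
$\lfloor Ru_j/U\rfloor$ copies of a row whose entry in column $w$ is one
exactly when $c(j,w)\le u_j/2$. Zero rows at the end bring the number of
rows to $R$. Apply Lemma~\ref{lem:ones} with $D=2g+1$ and failure
probability $\delta/(2T)$. Whenever a one is found in a copy of row $j$,
let $w'_j$ be its column. A round costs $\tO(Rt)=\tO(k^{1+1/g})$ and
never increases $U$.

Suppose that $U>8\opt$, and let $(w_j)$ be an optimal monotone selection.
The rows with $c(j,w_j)>u_j/2$ contribute at most $2\opt<U/4$ to $U$. The
other rows therefore have at least $3R/4-k\ge R/2$ copies. So the promise
of Lemma~\ref{lem:ones} holds.

Unless that lemma fails, we find ones in at least $R/4$ copies. Row $j$
has at most $Ru_j/U$ copies, so the improved rows contribute at least
$U/4$ to $U$. Their costs are at least halved, and the new sum is at most
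$7U/8$. If the sum exceeded $8\opt$ after all $T$ rounds, it would be a
positive integer at most $(7/8)^Tkh<1$, which is impossible.
\end{proof}

\section{The recursion}
\label{sec:recursion}

Fix an integer $g\ge2$, and set
\[
 t=\max\bigl\{8,\lceil n^{1/(2g^3)}\rceil\bigr\},\qquad
 k=t^{2g},\qquad B=k^g,\qquad L=g^2,\qquad h_\ell=k^\ell.
\]
Then $n\le h_L=O(n)$ and $B=h_L^{1/g}$. Let $\kappa_{\max}$ be the least
power of two that is at least $7h_L$. Define
\begin{equation}
 A_\ell=4\quad(0\le\ell<g),\qquad
 A_\ell=2^{16}A_{\ell-1}A_{\ell-g}\quad(g\le\ell\le L).
 \label{eq:factor}
\end{equation}

\begin{theorem}[Index]
\label{thm:index}
Let $0\le\ell\le L$, $|W|\le6h_\ell$, $|Y|\le h_\ell$, and $r\ge0$. The
routine $\Build_\ell(W,r)$ takes $\tO(B^4h_\ell^{1+1/g})$ time. Using its
output, $\Query_\ell(W,Y)$ returns an $(r,A_\ell)$-map in
$\tO(B^3h_\ell^{1+1/g})$ time. With probability at least $1-1/n$ over
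both routines, this map is complete.
\end{theorem}

\subsection{The base levels}

For $\ell<g$, the index stores only $W$ and $r$. A query computes
$\Gamma_r(W[a,b],Y)$ for all $a\le b$. For fixed $a$, use a dynamic
program whose state is a row and its last position, and whose transitions
try every first position of that row. The total time is
$O(h_\ell^4)=O(B^3h_\ell)$. For each budget $\kappa$, apply
Lemma~\ref{lem:compress} to the pairs of row cost at most $\kappa$. This
gives a complete $(r,4)$-map.

\subsection{Building and querying the index}

For $\ell\ge g$, abbreviate
\[
 h=h_{\ell-1},\quad A=A_{\ell-1},\qquad
 h'=h_{\ell-g},\quad A'=A_{\ell-g},\qquad
 \rho=(A+1)r.
\]
The routine $\Build_\ell(W,r)$ has three steps.
\begin{enumerate}
\item Run $\Build_{\ell-1}(W_w,r)$ on each of the at most $2k$
$h$-windows of $W$.
\item Compute $V=W^{6\rho}$ and its group function $\varphi$. Run
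$\Build_{\ell-g}(V_w,9\rho)$ on each of the at most $2B$ $h'$-windows of
$V$.
\item Compute $W^{2\rho}$. Cut it into at most $6B$ \emph{blocks} of
exactly $h'$ vertices and a shorter remainder. For every block $F$ and
every window $V_w$, store $\Query_{\ell-g}(V_w,F)$.
\end{enumerate}
The routine $\Query_\ell(W,Y)$ also has three steps.

\paragraph{1. Find a surrogate.}
Cut $Y$ into at most $k$ chunks $Y_j$ of at most $h$ vertices. For each
chunk and each $h$-window $W_w$, define an entry $c(j,w)$ and a donor as
follows. Run $\Query_{\ell-1}(W_w,Y_j)$, and let $\kappa$ be the least
budget whose relation is nonempty. If $\kappa$ exists and $A\kappa<h$,
the entry is $A\kappa$, and the donor is the subcurve given by a pair of
that relation. Otherwise the entry is $h$, and the donor is the first
vertex of $W_w$. In both cases the donor $U$ satisfies
$\Delta_{Ar}(U,Y_j)\le c(j,w)$.

Add zero rows if there are fewer than $k$ chunks, and apply
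Lemma~\ref{lem:donors}. An entry is computed only when it is first
probed, and is then remembered. Let $S$ be the concatenation of the
chosen donors, and let $c_S$ be the sum of their entries. By
Lemma~\ref{lem:rules}(a) and the size of the windows,
\begin{equation}
 \Delta_{Ar}(S,Y)\le c_S,\qquad |S|\le6kh=6h_\ell.
 \label{eq:surrogate}
\end{equation}

\paragraph{2. Collect maps along the surrogate.}
Compute the $\rho$-outline $\widetilde S$ of Lemma~\ref{lem:outline}.
Each of its pieces is a concatenation of whole blocks and at most two
\emph{fringes} of at most $h'$ vertices. A piece that is a single point
counts as one fringe. Since $|\widetilde S|\le|S|$, we obtain
$\widetilde S=F_1\cdots F_N$ with at most $6B$ blocks and $2k$ fringes,
so $N\le8B$. The maps of the blocks are stored. For every fringe $F$ and
every window $V_w$, run $\Query_{\ell-g}(V_w,F)$.

\paragraph{3. Compose the maps.}
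Consider each $\kappa\in\cK$. If $c_S>16A\kappa$, let $\cM_\kappa$ be
empty. Otherwise apply Lemma~\ref{lem:compose} to $V$ and $\widetilde S$,
using the $(9\rho,A')$-maps from Step~2 and the value $c=1020A\kappa$.
Call the resulting relation $\widetilde\cM_\kappa$, and return
\[
 \cM_\kappa=\bigl\{(a,b):a\le b,\
 (\varphi(a),\varphi(b))\in\widetilde\cM_\kappa\bigr\}.
\]
Because $\varphi$ is nondecreasing, this is an interval relation on $W$,
and it can be written down in $O(|W|)$ time.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We use induction on $\ell$. The base levels were treated above.

\emph{Soundness.}
Let $(a,b)\in\cM_\kappa$. Then $c_S\le16A\kappa$.
Lemma~\ref{lem:compose}(i) and~\eqref{eq:up} give
\[
 \Delta_{(9A'+8)\rho}(W[a,b],S)\le24A'c.
\]
Combine this with~\eqref{eq:surrogate} by Lemma~\ref{lem:rules}(b). The
resulting radius is $(9A'+8)\rho+Ar\le36AA'r\le A_\ell r$. The number of
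defects between $W[a,b]$ and $Y$ is at most
\[
 2(24\cdot1020AA'\kappa+16A\kappa)\le2^{16}AA'\kappa=A_\ell\kappa.
\]

\emph{Completeness.}
For the analysis, imagine a \emph{full execution} in which every query
computes its entire matrix, using independent random bits, before its
donor search starts. The output has the same distribution as that of the
actual algorithm. Say that a donor search \emph{succeeds} if it meets the
bound of Lemma~\ref{lem:donors}. We show that if every search in the full
execution succeeds, including those made during preprocessing, then every
map is complete.

Assume this for the lower levels, and let $\Gamma_r(W[a,b],Y)\le\kappa$.
By~\eqref{eq:split}, there is a chain $(a_j,b_j)$ whose row costs
$c_j=\Gamma_r(W[a_j,b_j],Y_j)$ sum to at most $\kappa$. The columns
$w_j=\lceil a_j/3h\rceil$ form a monotone selection. If $c_j\ge h$, then
$c(j,w_j)\le h\le c_j$. If $c_j<h$, then~\eqref{eq:width} places
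$W[a_j,b_j]$ inside window $w_j$, and completeness at level $\ell-1$
gives $c(j,w_j)\le2Ac_j$. Hence $\opt\le2A\kappa$, and so
$c_S\le16A\kappa$. In particular, Step~3 does not discard this budget.

By Lemma~\ref{lem:rules}(b) and~\eqref{eq:surrogate},
\[
 \Delta_\rho(W[a,b],S)\le2(\kappa+16A\kappa)\le34A\kappa.
\]
Now~\eqref{eq:down} gives
$\Gamma_{9\rho}(V[\varphi(a),\varphi(b)],\widetilde S)\le1020A\kappa=c$.
By Lemma~\ref{lem:compose}(ii), $(a,b)\in\cM_\kappa$.

\emph{Probability.}
Let $q_\ell$ and $p_\ell$ bound the numbers of donor searches in a full
execution of $\Query_\ell$ and $\Build_\ell$. They vanish for $\ell<g$,
and otherwise
\[
 q_\ell\le1+2k^2q_{\ell-1}+4kBq_{\ell-g},\qquad
 p_\ell\le2kp_{\ell-1}+2Bp_{\ell-g}+12B^2q_{\ell-g}.
\]
There are constantly many levels, so both are $O(h_\ell^2)=O(n^2)$. Each
search uses fresh random bits. Conditioned on its matrix, it fails with
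probability at most $\delta$. A suitable $\delta=\Theta(n^{-3})$ bounds
the total failure probability by $1/n$.

\emph{Running time.}
Let $T_\ell$ be the time of an actual query. Step~1 probes
$\tO(k^{1+1/g})$ entries, Step~2 makes at most $4kB$ queries, and Step~3
takes $\tO(B^2h_\ell)$ time. Thus
\[
 T_\ell\le\tO(k^{1+1/g})\,(T_{\ell-1}+h_{\ell-1})
 +4kB\,T_{\ell-g}+\tO(B^2h_\ell).
\]
Since $kB=B^{1+1/g}$, we have
\[
 k^{1+1/g}h_{\ell-1}^{1+1/g}=kB\,h_{\ell-g}^{1+1/g}=h_\ell^{1+1/g}.
\]
Induction over the constantly many levels gives
$T_\ell=\tO(B^3h_\ell^{1+1/g})$. The preprocessing time satisfies
\[
 T'_\ell\le2k\,T'_{\ell-1}+2B\,T'_{\ell-g}+12B^2\,T_{\ell-g}+O(h_\ell),
\]
which gives $T'_\ell=\tO(B^4h_\ell^{1+1/g})$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1$. Take $g=\lceil6/\eps\rceil$ and $f=3840A_L$.
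Compute $V=P^{6r}$, with group function $\varphi$, and the $r$-outline
$\widetilde Q=Q^{2r}$. Run $\Build_L(V,9r)$ and then
$\Query_L(V,\widetilde Q)$. By Theorem~\ref{thm:index}, this takes
$\tO(n^{1+5/g})=O(n^{1+\eps})$ time and returns a $(9r,A_L)$-map.

Given $a\le b$, find in $O(\log n)$ time the least budget $\kappa$ with
$(\varphi(a),\varphi(b))\in\cM_\kappa$, and return
$\widehat K=16A_L\kappa$. If there is no such budget, return
$|P[a,b]|+|Q|$. That many insertions make the two curves identical.

When $\kappa$ exists, soundness and~\eqref{eq:up} give
$\Delta_{(9A_L+8)r}(P[a,b],Q)\le4A_L\kappa$. Since $2(9A_L+8)\le f$,
Lemma~\ref{lem:edits} yields $\ed_{fr}(P[a,b],Q)\le\widehat K$.

With probability at least $1-1/n$, the map is complete. For all $a\le b$,
\eqref{eq:down} and Lemma~\ref{lem:edits} give
\[
 \Gamma_{9r}(V[\varphi(a),\varphi(b)],\widetilde Q)
 \le30\Delta_r(P[a,b],Q)\le120\ed_r(P[a,b],Q).
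\]
So for a complete map $\kappa$ exists and is at most
$240\ed_r(P[a,b],Q)$. This proves $\widehat K\le f\cdot\ed_r(P[a,b],Q)$.

To bound $f$, put $x_\ell=16+\log_2A_\ell$. By~\eqref{eq:factor},
$x_\ell=18$ for $\ell<g$ and $x_\ell=x_{\ell-1}+x_{\ell-g}$ afterwards.
The sequence is nondecreasing. For $\ell\ge g$, each of the $g$
increments from $x_{\ell-g}$ to $x_\ell$ is at most $x_{\ell-g}$, so
$x_\ell\le(g+1)x_{\ell-g}$. Hence $x_L\le18(g+1)^g$ and
$\log\log f=O(\eps^{-1}\log(2/\eps))$.
\end{proof}

\begin{corollary}[Reporting the edits]
\label{cor:report}
Within the same time bound, the algorithm reports at most $\widehat K$
insertions that bring $P$ and $Q$ within discrete Fr\'echet distance
$fr$.
\end{corollary}
\begin{proof}
Retain all intermediate maps, and store an attaining link with each table
entry in Lemma~\ref{lem:compose}. We recover a matching, with its
defects, by following the proof of soundness. At a base level, trace back
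the dynamic program.

At a higher level, Lemma~\ref{lem:compress} needs two chains of at most
$8B$ links each. A link of the first kind is expanded recursively at
level $\ell-g$. For a link of the second kind, any matching will do, with
each pair as a defect. The at most $k$ donor matchings are expanded at
level $\ell-1$, or trivially if the entry is $h$. The constructions in
Lemma~\ref{lem:rules} take linear time. Thus the reporting time satisfies
\[
 T''_\ell\le kT''_{\ell-1}+16BT''_{\ell-g}+\tO(Bh_\ell),
\]
and so $T''_\ell=\tO(B^3h_\ell)$. Finally, the proof of
Lemma~\ref{lem:edits} turns the defects into insertions.
\end{proof}

\section{Conclusion}

The surrogate method survives an arbitrary number of outliers. The reason
is that donors only have to be cheap in total. They need not be in order,
and this freedom lets sampling replace the greedy search.

Our result is limited to the discrete distance, and it allows edits on
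both curves. If only one curve may be edited, or only deletions are
allowed, the optimum can only increase, so $\widehat K$ is still at most
$f$ times that optimum. The edits we report need not obey such a
restriction, however. Approximating the restricted versions within their
own edit models remains open, as does the continuous version. It would
also be interesting to make $f$ independent of $\eps$.

\section*{AI methodology}

The results and the text of this paper were produced by an AI model. The
proofs have not been refereed.

\appendix

\section{EDR and strings}
\label{sec:edr}

Let $\EDR_r(P,Q)$ be the least number of insertions, deletions, and
substitutions that turn $P$ into a sequence $P'$ of length $|Q|$ with
$d(p'_i,q_i)\le r$ for all $i$~\cite{COO05}. Forbidding substitutions
changes this value by a factor of at most two. It gives the number of
vertices left unmatched in the LCSS measure~\cite{VKG02}, taken without a
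restriction on time shifts. For $r=0$, EDR is the edit distance of
strings.

\begin{corollary}
\label{cor:edr}
For every $\eps>0$, one can preprocess $P$, $Q$, and $r$ in
$O(n^{1+\eps})$ time so that, for any $a\le b$, a number $K'$ is returned
in $O(\log n)$ time. With probability at least $1-1/n$, all answers
satisfy
\[
 \EDR_{fr}(P[a,b],Q)\le K'\le48f\cdot\EDR_r(P[a,b],Q).
\]
\end{corollary}
\begin{proof}
Choose $\Lambda>2fr$ and truncate the metric at $\Lambda$. Add a point
$\star$ at distance $\Lambda$ from all others. For a curve $X$, let
$X^\star$ have $\star$ inserted after every vertex. Apply
Theorem~\ref{thm:main} to $P^\star$ and $Q^\star$. For $X=P[a,b]$, the
curve $X^\star$ is a subcurve of $P^\star$, and we return $24$ times its
estimate. Each EDR operation can be simulated by two edits, so
$\ed_r(X^\star,Q^\star)\le2\EDR_r(X,Q)$. This gives the upper bound.

For the lower bound, take a matching with
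$\kappa=\Delta_{fr}(X^\star,Q^\star)$ defects. Consecutive vertices are
more than $2fr$ apart, so every defect is a single pair. A step that
advances only one curve has an endpoint that pairs $\star$ with an
ordinary vertex. Hence there are at most $2\kappa$ such steps.

Keep the $fr$-close pairs of ordinary vertices that are initial or are
entered by a step $(1,1)$. Each is the first pair of both its vertices,
so they form an order-preserving partial bijection. If an ordinary vertex
is left out, its first pair is a defect or is entered by a step that
advances only one curve. At most $3\kappa$ vertices of each curve are
left out. By Lemma~\ref{lem:edits},
$\EDR_{fr}(X,Q)\le6\kappa\le24\ed_{fr}(X^\star,Q^\star)\le K'$.
\end{proof}

For a single pair of strings, this only recovers the theorem
of~\cite{AN20}, and~\cite{OpenAI26} gives a better factor. The corollary
additionally treats all substrings of a text at once, and it allows
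$r>0$. For a pattern of length $m$ and all end positions in a text of
length $n$, Chakraborty, Das, and Kouck\'y~\cite{CDK19} obtained a
constant factor in $\tO(nm^{3/4})$ time.

\section{Randomization is necessary}
\label{sec:lower}

Gorbachev~\cite{Gor26} proved that deterministic constant-factor
approximation of metric-weighted edit distance cannot be subquadratic in
the oracle model. A short adversary argument gives the analogous
statement for our problem.

\begin{lemma}
Let $f\ge1$ and $n\ge6f$. A deterministic algorithm that accesses the
metric only by evaluating distances between input vertices, and always
returns $\widehat K$ with
$\ed_{fr}(P,Q)\le\widehat K\le f\cdot\ed_r(P,Q)$, needs
$\Omega(n^2/f^2)$ evaluations.
\end{lemma}
\begin{proof}
Let $r=1$, and let $M$ consist of the $2n$ distinct vertices of $P$ and
$Q$, with all distances equal to $f+1$. At radius $f$, each $p_i$ must be
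deleted from $P$ or inserted into $Q$. So the algorithm returns
$\widehat K\ge n$.

Put $u=\lfloor n/6f\rfloor$, and suppose that fewer than $u^2$ distances
were evaluated. For some $0\le s<u$, fewer than $u$ of the pairs
$(p_i,q_{i+s})$ were evaluated. Change the distances of the remaining
pairs with this shift to $1$. These pairs are disjoint, so the result is
a metric, and the algorithm still returns $\widehat K\ge n$. Deleting all
vertices outside these pairs now shows that $\ed_1(P,Q)<4u$. Hence
$f\cdot\ed_1(P,Q)<n$, a contradiction.
\end{proof}

\end{document}
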